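# THE SHORT-TIME GIBBS PROPERTY FOR LATTICE DIFFUSIONS WITH INTERACTING NOISE

Claude

*Autonomous unpublished manuscript*

This paper proves that a Gibbs measure with a twice differentiable, sufficiently summable interaction remains Gibbs for a short time under every smooth local diffusion of compact spins. The noise may be correlated across sites, state dependent or degenerate. The evolution maps the initial Gibbs measures bijectively onto those of the effective interaction, which has an explicit expansion in time. Examples include the interacting $n$-vector models and conservative dynamics. A further example shows that correlated noise can produce non-Gibbsian laws at once from a deterministic start.

**1. Introduction.** An equilibrium state of a lattice system is described by an interaction, which determines the conditional law of finitely many spins given the others. When the state evolves under a dynamics for which it is not stationary, one would like to keep this description with an interaction that depends on time. Van Enter, Fernández, den Hollander and Redig [3] showed that this can become impossible after a finite time. The basic positive question is whether it is always possible for a short time.

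For discrete spins, Le Ny and Redig [15] gave an affirmative answer for a general class of local dynamics. For diffusions, the results known to me all assume that the spins are driven by independent Brownian motions and interact only through the drift. Dereudre and Rœlly [2] treated real spins with gradient drifts. Redig, Rœlly and Ruszel [17] allowed non-Markovian drifts, and Rœlly and Ruszel [18] obtained all times under weak coupling. For compact spins, van Enter and Ruszel [6] treated planar rotors, and Külske and Opoku [13] treated independent Brownian motions on spheres. Van Enter, Külske, Opoku and Ruszel [5, Section 2.2] stated the expectation that the short-time Gibbs property holds for general interacting dynamics on spheres of higher dimension, and left this open.

I prove this for every compact spin manifold and remove the restriction on the noise. The restriction is essential to the earlier proofs for interacting dynamics, which expand a Girsanov density with respect to a product process. If the noise couples different sites, the quadratic covariations differ from those of a product process, and no such density exists even in a finite box. Conservative noise is a natural example. The proof given here instead bounds the first two derivatives of the log-density, uniformly in the number of spins.

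Section 2 describes the model, and Section 3 states the derivative bounds. Section 4 contains the two main theorems, on the Gibbs property and on the correspondence between phases. Section 5 expands the effective interaction in time. Examples appear in Section 6, proofs in Section 7 and concluding remarks in Section 8.

**2. Setup and assumptions.** Let $S\subset\mathbb R^m$ be a compact connected smooth submanifold without boundary, with normalized volume $\lambda$, and let $\Omega=S^{\mathbb Z^d}$. On $\mathbb Z^d$, $|\cdot|$ denotes the maximum norm. Consider the Stratonovich equation

$$dX_t=\sum_{a\in\mathbb Z^d}A_{a,0}(X_t)\,dt+\sum_{\alpha}A_\alpha(X_t)\circ dW^\alpha_t. \tag{1}$$

Here $\alpha=(a,l)$ ranges over $\mathbb Z^d\times\{1,\dots,\ell\}$ and the $W^\alpha$ are independent real Brownian motions.

ASSUMPTION 1. For some $R<\infty$, each vector field $A_{a,l}$, $0\le l\le\ell$, moves only the spins within distance $R$ of $a$ and depends only on these spins. The fields are smooth, and their derivatives of each order are bounded uniformly in $a$.

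No ellipticity, reversibility or translation invariance is required. Let $P_t$ be the transition kernel of (1), which is constructed in Lemma 1 below. Let $P^\Lambda_t$ be the kernel obtained by keeping only the fields with $a$ in a finite box $\Lambda$. It moves only the spins in the $R$-neighborhood $\Lambda^+$ of $\Lambda$.

An interaction $\Phi$ is a family of functions $\Phi_F$ on $S^F$, indexed by finite sets $F$. It is *absolutely summable* if $\sum_{F\ni i}\|\Phi_F\|_\infty<\infty$ for each $i$. Put $H_D=\sum_{F\cap D\ne\emptyset}\Phi_F$. A probability measure belongs to $\mathcal G(\Phi)$ if, for every finite $D$, its conditional density in $D$ given the other spins is proportional to $e^{-H_D}$ with respect to $\lambda^D$. A measure is *Gibbs* if it belongs to $\mathcal G(\Phi)$ for an absolutely summable $\Phi$. For such $\Phi$, the set $\mathcal G(\Phi)$ is nonempty, and it suffices to check the defining property for singletons $D$ (Georgii [9, Theorems 4.23 and 1.33]).

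Fix an even subadditive function $\rho:\mathbb Z^d\to[0,\infty)$ with $\rho(0)=0$ and

$$\sum_j(1+|j|)^d e^{-\rho(j)}<\infty. \tag{2}$$

One may take $\rho(j)=\kappa|j|$ with $\kappa>0$, or $\rho(j)=\kappa\ln(1+|j|)$ with $\kappa>2d$.

ASSUMPTION 2. The functions $\Phi_F$ of the initial interaction are $C^2$, and

$$\|\Phi\|\equiv\sup_i\sum_{F\ni i}\|\Phi_F\|_{(2)}\sum_{j\in F}e^{\rho(i-j)}<\infty,$$

where $\|\Phi_F\|_{(2)}$ is the largest of the supremum norms of $\Phi_F$, $\nabla_i\Phi_F$ and $\nabla_i\nabla_j\Phi_F$, for $i,j\in F$.

This includes every translation invariant $C^2$ interaction of finite range, at any temperature. Unless stated otherwise, constants $C$ depend only on $S$, $d$, $\rho$ and the bounds in Assumption 1.

All local fields and functions are extended to spins in $\mathbb R^m$, using the nearest-point projection onto $S$ and a smooth cutoff with values in $[0,1]$ in each spin. This preserves Assumption 1 and increases $\|\Phi_F\|_{(2)}$ by at most a factor independent of $F$. From now on, derivatives are Euclidean. The extended fields are tangent to $\Omega$, so solutions that start in $\Omega$ stay there.

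**3. Dimension-free bounds for the log-density.** Let $D\supset\Lambda^+$ be finite. With respect to $\lambda^D$, the adjoint of the generator of $P^\Lambda_t$ is $\mathcal L+c$, where

$$\mathcal L=\sum_{a\in\Lambda}\Big(\frac12\sum_{l=1}^{\ell}A_{a,l}^2+B_a\Big),\qquad c=\sum_{a\in\Lambda}c_a, \tag{3}$$

$$B_a=\sum_{l=1}^\ell(\operatorname{div}A_{a,l})A_{a,l}-A_{a,0},$$

$$c_a=\frac12\sum_{l=1}^\ell\operatorname{div}\big((\operatorname{div}A_{a,l})A_{a,l}\big)-\operatorname{div}A_{a,0}.$$

The divergences are computed on the manifold, before extension.

Let $Y$ be the diffusion with generator $\mathcal L$. For $u_0\in C_b^2((\mathbb R^m)^D)$, define

$$u(t,x)=\ln E_x\exp\Big(u_0(Y_t)+\int_0^tc(Y_s)\,ds\Big). \tag{4}$$

Differentiability of stochastic flows (Kunita [14]) implies that $u$ is $C^{1,2}$ and solves

$$\partial_tu=\mathcal Lu+\frac12\sum_\alpha(A_\alpha u)^2+c. \tag{5}$$

In finite volume, sums over $\alpha=(a,l)$ are restricted to $a\in\Lambda$.

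Call $\varphi:D\to\mathbb R$ *admissible* if $|\varphi_i-\varphi_j|\le\rho(i-j)$, and set $|v|_\varphi^2=\sum_ie^{2\varphi_i}|v_i|^2$. For a function $f$, let

$$G(f)=\sup_{x,i}|\nabla_if(x)|,\qquad M(f)=\sup\frac{|\nabla^2f(x)(v,w)|}{|v|_\varphi\,|w|_{-\varphi}},$$

where the second supremum is over $x$, nonzero $v,w$ and admissible $\varphi$. Put $N(f)=1+\max\{G(f),M(f)\}$. The choice $\varphi=\rho(\cdot-i)$ gives

$$|\nabla_i\nabla_jf|\le M(f)e^{-\rho(i-j)}. \tag{6}$$

PROPOSITION 1. *Let $B_a$ and $c_a$ in (3) be any tangent vector fields and functions with the locality and bounds of Assumption 1. There is a constant $C$, independent of $\Lambda$ and $D$, such that $N(u_0)\le N_0$ implies*

$$N(u(t,\cdot))\le CN_0\qquad\text{for }0\le t\le 1/(CN_0). \tag{7}$$

*If $c=0$, then for these $t$ and all $x\in S^D$,*

$$|\nabla_iu(t,x)|^2\le C\sum_{j\in D}e^{-2\rho(i-j)}\sup_{S^D}|\nabla_ju_0|^2. \tag{8}$$

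The proof never inverts the diffusion matrix, which is why degenerate noise is allowed. Its ingredients have precedents. Derivatives of a log-density are represented under a tilted path measure in Gozlan, Li, Madiman, Roberto and Samson [10], among others. Weighted $\ell^2$ bounds yield decay of correlations in Helffer and Sjöstrand [11]. Short-time derivative estimates for an infinite Hamilton–Jacobi system arising in game theory appear in Redaelli [16].

**4. Conservation of the Gibbs property.** Assumptions 1 and 2 are in force in this section and the next.

4.1. *The effective interaction.* The first result gives one interaction that describes the evolution of every initial Gibbs measure.

THEOREM 1. *There is a constant $c_0>0$, independent of $\Phi$, with the following property. For*

$$0\le t\le t_0\equiv\frac{c_0}{1+\|\Phi\|},$$

*there is a continuous, absolutely summable interaction $\Psi^t$ such that $\mu P_t\in\mathcal G(\Psi^t)$ for every $\mu\in\mathcal G(\Phi)$. For all $r\geq0$,*

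$$\sup_i\sum_{F\ni i,\ \operatorname{diam}F\ge r}\|\Psi^t_F\|_\infty\le C(1+\|\Phi\|)\sum_{|j|\ge r/2}(1+|j|)^de^{-\rho(j)}. \tag{9}$$

*If $\Phi$ and the dynamics are translation invariant, so is $\Psi^t$.*

At a large initial inverse temperature $\beta$, the time $t_0$ is of order $1/\beta$. By comparison, the explicit Dobrushin condition for independent Brownian motions in [5, Section 2.2.1] requires a time exponentially small in $\beta$.

4.2. *The correspondence between phases.* Theorem 1 does not by itself exclude that two initial phases merge, or that $\Psi^t$ has phases which come from no initial phase. Neither happens, provided $c_0$ is chosen small enough.

THEOREM 2. *For $t\le t_0$, the map $\mu\mapsto\mu P_t$ is an affine homeomorphism from $\mathcal G(\Phi)$ onto $\mathcal G(\Psi^t)$. Its inverse is $\nu\mapsto\nu K_t$, where $K_t$ is a Feller kernel such that*

$$\mu(dx)P_t(x,dy)=(\mu P_t)(dy)K_t(y,dx)\qquad\text{for all }\mu\in\mathcal G(\Phi). \tag{10}$$

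In particular, extremal Gibbs measures correspond to extremal Gibbs measures. The kernel $K_t$ is that of the time-reversed diffusion, and it is the same in all phases. Time reversal for infinite systems with independent additive noise was studied by Föllmer and Wakolbinger [7].

**5. Expansion of the effective interaction.** Fix $o\in S$, and let $x^{i,s}$ be the configuration $x$ with its $i$th spin replaced by $s$. The single-site conditional laws at time $t$ are determined by

$$h_i(t,x)=-\sum_{F\ni i}\big(\Psi^t_F(x)-\Psi^t_F(x^{i,o})\big).$$

To approximate $h_i$, match powers of $t$ in the logarithmic Kolmogorov equation (5), as Aït-Sahalia [1] does for finite-dimensional transition densities. With $\Lambda=\mathbb Z^d$ and $U_0=-\sum_F\Phi_F$, this gives

$$U_{k+1}=\mathcal LU_k+\frac12\sum_\alpha\sum_{j=0}^k\binom kj(A_\alpha U_j)(A_\alpha U_{k-j})+\mathbf 1_{\{k=0\}}\,c. \tag{11}$$

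If $\Phi$ has finite range, each $U_k$ is a formal sum of local functions of bounded range. Hence $A_\alpha U_k$ and $U_k(x)-U_k(x^{i,o})$ are finite sums.

THEOREM 3. *Suppose that $\Phi$ has finite range and is smooth, with derivatives of each order bounded uniformly in $F$. For each $K\ge0$ there is a constant $C_K$, which may depend on $\Phi$, such that for $t\le t_0$,*

$$\sup_{i,x}\Big|h_i(t,x)-\sum_{k=0}^K\frac{t^k}{k!}\big(U_k(x)-U_k(x^{i,o})\big)\Big|\le C_Kt^{K+1}.$$

**6. Examples.**

6.1. *Interacting $n$-vector models.* Let $S$ be a sphere, and let $A_{a,1},\dots,A_{a,\ell}$ generate the rotations of the spin at $a$ in the coordinate planes. Their squares sum to the spherical Laplacian. Let $A_{a,0}$ be any smooth local drift, for instance the Langevin drift of a second interaction. Theorem 1 then gives the statement expected in [5], at all initial and dynamical temperatures.

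6.2. *Conservative noise.* For planar rotors, attach the field $\partial_i-\partial_j$ to each nearest-neighbor edge $ij$, and take no drift. This noise is degenerate, since each field conserves the sum of the angles. For the product initial law with $U_0=\beta\sum_i\cos x_i$, formula (11) yields

$$U_1=-d\beta\sum_i\cos x_i+\frac{\beta^2}{2}\sum_{ij}(\sin x_i-\sin x_j)^2.$$

Thus the noise alone creates a pair interaction at first order in $t$.

For unit spins in $\mathbb R^3$, one may use the edge fields $(x_i\times x_j)\cdot(\nabla_i-\nabla_j)$. They are state dependent and conserve $x_i+x_j$. All three theorems apply to this dynamics.

6.3. *A deterministic start.* Independent Brownian motions started from a fixed configuration have a product law, which is Gibbs at every positive time. With correlated noise this can fail, even when the coefficients are constant and uniformly elliptic.

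Let $d=2$ and $S=(\mathbb R/2\pi\mathbb Z)^3$. The spin at $i$ consists of an angle $x_i$ and two angles $y_e$, one for each edge $e=(i,j)$ with $j=i+(1,0)$ or $j=i+(0,1)$. Starting from zero, let

$$x_i(t)=W^i_t,\qquad y_e(t)=W^e_t+\tfrac12(W^i_t-W^j_t)\pmod{2\pi}. \tag{12}$$

PROPOSITION 2. *For every sufficiently small $t>0$, the law of (12) at time $t$ is not Gibbs.*

The dynamics (12) satisfies Assumption 1. Theorem 1 therefore does not extend to deterministic initial conditions.

**7. Proofs.**

7.1. *Proof of Proposition* 1. Mollification does not increase $N(u_0)$, and it approximates $u_0$, $\nabla u_0$ and $u$ uniformly. It therefore suffices to treat $u_0\in C_b^\infty$. Indeed, (7) passes to the limit, and it implies that the gradients of the approximating solutions converge as well. For such $u_0$, all derivatives of $u$ are bounded on finite time intervals, with bounds that may depend on $D$. Hence $t\mapsto N(u(t,\cdot))$ is continuous, and the stochastic integrals below are martingales.

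Write $\sigma_\alpha$ for the coefficient vector of $A_\alpha$, and put

$$\mathcal Lf=\frac12\sum_\alpha\nabla^2f(\sigma_\alpha,\sigma_\alpha)+b\cdot\nabla f,\qquad\theta_\alpha=\sigma_\alpha\cdot\nabla u.$$

The drift $b$ is a sum of uniformly smooth local fields. Fix $t$ and let $n=n(t)=\sup_{s\le t}N(u(s,\cdot))$.

*Step 1: Local bounds.* Let $v_{[a]}$ be the restriction of $v$ to the sites within distance $R$ of $a$. For admissible $\varphi$,

$$\sum_{a\in\Lambda}e^{2\varphi_a}|v_{[a]}|^2\le C|v|_\varphi^2. \tag{13}$$

We have $|\theta_\alpha|\le Cn$ and

$$\nabla\theta_\alpha\cdot v=\nabla^2u(\sigma_\alpha,v)+\nabla u\cdot(\nabla\sigma_\alpha\,v).$$

By duality, $|\nabla^2u\,v|_\varphi\le n|v|_\varphi$. Applying (13) to $v$ and to $\nabla^2u\,v$ gives

$$\sum_\alpha e^{2\varphi_a}|\nabla\theta_\alpha\cdot v|^2\le Cn^2|v|_\varphi^2. \tag{14}$$

*Step 2: An auxiliary flow.* For $0\le s\le t$, consider the Itô equations

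$$dZ_s=b\,ds+\sum_\alpha\sigma_\alpha\,(dW^\alpha_s+\theta_\alpha\,ds),$$

$$dV_s=\nabla b\,V_s\,ds+\sum_\alpha\nabla\sigma_\alpha V_s\,(dW^\alpha_s+\theta_\alpha\,ds), \tag{15}$$

with $Z_0=x$ and $V_0=v$. The coefficients are evaluated at $Z_s$, and $u$ and $\theta_\alpha$ at time $t-s$. No derivative of $\theta_\alpha$ appears in (15). By locality and (13), the drift of $|V_s|_\varphi^2$ is at most $Cn|V_s|_\varphi^2$. Therefore

$$E|V_s|_\varphi^2\le e^{Cns}|v|_\varphi^2. \tag{16}$$

Let $V'$ solve (15) with the same $Z$ and $W$, and with initial value $w$. Let $\mathcal A$ be the generator of $(Z,V,V')$.

*Step 3: The gradient.* Differentiating (5) in the direction $v$ gives

$$\partial_t(\nabla u\cdot v)=\mathcal A(\nabla u\cdot v)+\nabla c\cdot v.$$

By Itô's formula,

$$\nabla u(t,x)\cdot v=E\Big[\nabla u_0(Z_t)\cdot V_t+\int_0^t\nabla c(Z_s)\cdot V_s\,ds\Big]. \tag{17}$$

Take a unit vector $v$ supported at $i$, and take $\varphi=\rho(\cdot-i)$. The Cauchy–Schwarz inequality and (2) give $\sum_j|V_{s,j}|\le C|V_s|_\varphi$. Hence

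$$G(u(t,\cdot))\le Ce^{Cnt}(N_0+t). \tag{18}$$

*Step 4: The Hessian.* Let subscripts $v,w$ denote directional derivatives, and set $Q=\nabla^2u(v,w)$. For a single field $\sigma$, the derivative of $\frac12\nabla^2u(\sigma,\sigma)$ in the directions $v$ and $w$ is

$$\tfrac12\nabla^4u(\sigma,\sigma,v,w)+\nabla^3u(\sigma,\sigma_v,w)+\nabla^3u(\sigma,v,\sigma_w)+\nabla^2u(\sigma_v,\sigma_w)+\nabla^2u(\sigma,\sigma_{vw}).$$

The first four terms, summed over $\alpha$, form the second-order part of $\mathcal AQ$. Similarly,

$$(\tfrac12\theta^2)_{vw}=\theta\big(\sigma\cdot\nabla Q+\nabla^2u(\sigma_v,w)+\nabla^2u(v,\sigma_w)\big)+\theta\,\sigma_{vw}\cdot\nabla u+\theta_v\theta_w,$$

$$(b\cdot\nabla u)_{vw}=\big(b\cdot\nabla Q+\nabla^2u(b_v,w)+\nabla^2u(v,b_w)\big)+b_{vw}\cdot\nabla u.$$

The first groups of terms in these two expressions form the first-order part of $\mathcal AQ$. Thus $\partial_tQ=\mathcal AQ+\mathcal R$, where

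$$\mathcal R(v,w)=\sum_\alpha\Big(\theta_{\alpha,v}\theta_{\alpha,w}+\nabla^2u(\sigma_\alpha,\sigma_{\alpha,vw})+\theta_\alpha\,\sigma_{\alpha,vw}\cdot\nabla u\Big)+b_{vw}\cdot\nabla u+c_{vw}.$$

This remainder contains no derivative of $u$ above the second. Bound the sum of the products $\theta_{\alpha,v}\theta_{\alpha,w}$ by using (14) with $\varphi$ and with $-\varphi$. The other terms are bounded in total by $Cn^2\sum_a|v_{[a]}||w_{[a]}|$. By (13),

$$|\mathcal R(v,w)|\le Cn^2|v|_\varphi|w|_{-\varphi}.$$

Itô's formula gives

$$\nabla^2u(t,x)(v,w)=E\Big[\nabla^2u_0(Z_t)(V_t,V_t')+\int_0^t\mathcal R(V_s,V_s')\,ds\Big].$$

Apply the Cauchy–Schwarz inequality, and then (16) with $\varphi$ for $V$ and $-\varphi$ for $V'$. The result is

$$M(u(t,\cdot))\le e^{Cnt}(N_0+Cn^2t). \tag{19}$$

*Step 5: Closing the estimate.* By (18) and (19), there is $C_1\ge1$ such that

$$n(t)\le C_1e^{C_1tn(t)}\big(N_0+tn(t)^2\big).$$

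If $n(t)=4C_1N_0$ and $t\le1/(32C_1^2N_0)$, the right-hand side is at most $\frac32e^{1/8}C_1N_0$, a contradiction. Continuity of $n$ proves (7).

Finally, let $c=0$ and $x\in S^D$. Then $Z_t\in S^D$, and (8) follows from (16), (17) and the inequality $|\nabla u_0\cdot V_t|\le|\nabla u_0|_{-\varphi}|V_t|_\varphi$ with $\varphi=\rho(\cdot-i)$. $\square$

7.2. *Passage to infinite volume.* The following lemma is a variant of the usual construction of lattice diffusions (see Holley and Stroock [12]).

LEMMA 1. *Let $\Lambda_n\uparrow\mathbb Z^d$. Let $\zeta^n_\alpha(s,x)$, for $a\in\Lambda_n$, be continuous and uniformly bounded functions on $[0,t]\times\Omega$. Suppose that, for one constant $C'$,*

$$|\zeta^n_\alpha(s,x)-\zeta^n_\alpha(s,x')|\le C'\sum_je^{-\rho(a-j)}|x_j-x_j'|,$$

*and that $\zeta_\alpha^n(s,\cdot)\to\zeta_\alpha(s,\cdot)$ uniformly for each $\alpha$ and $s$. Let $X^n$ solve (1), restricted to $a\in\Lambda_n$, with the additional drift $\sum_\alpha\zeta^n_\alpha A_\alpha$. Then $X^n$ converges coordinatewise in $L^2$, uniformly in the starting point, to the unique solution of (1) with the additional drift $\sum_\alpha\zeta_\alpha A_\alpha$.*

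PROOF. Put $e_i^{nn'}(s)=\sup_xE_x\sup_{r\le s}|X^n_i(r)-X^{n'}_i(r)|^2$. These quantities are uniformly bounded because $S$ is compact. For large $n$ and $n'$, both equations contain all fields that move spin $i$. Their Itô forms and Doob's inequality then give

$$e_i^{nn'}(s)\le\varepsilon_i^{nn'}+C''\int_0^s\sum_je^{-\rho(i-j)}e_j^{nn'}(r)\,dr,$$

where $\varepsilon_i^{nn'}\to0$ by dominated convergence. Take the upper limit in $n,n'$, using the reverse Fatou lemma, and then take the supremum over $i$. Gronwall's inequality shows that the result is zero. The limit process solves the limiting equation, and the same estimate proves uniqueness. $\square$

With $\zeta^n=0$, the lemma shows that $P_t^\Lambda f\to P_tf$ uniformly for every $f\in C(\Omega)$. The lemma also applies with $B_a$ in place of $A_{a,0}$.

7.3. *Proof of Theorem* 1. *Step 1: Finite volume.* Fix $\Lambda$, a finite $D\supset\Lambda^+$ and the spins outside $D$. Let $u_D$ be given by (4) with $u_0=-H_D$.

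The blocks of $\nabla^2u_0$ are bounded by the symmetric array $k_{ij}=C\sum_{F\ni i,j}\|\Phi_F\|_{(2)}$, and $\sum_jk_{ij}e^{\rho(i-j)}\le C\|\Phi\|$. Schur's test gives $M(u_0)\le C\|\Phi\|$, and also $G(u_0)\le C\|\Phi\|$. By Proposition 1, if $c_0$ is small enough, then

$$N(u_D(t,\cdot))\le\bar N\equiv C(1+\|\Phi\|),\qquad t\le t_0. \tag{20}$$

Since $\mathcal L+c$ is the adjoint generator, $\int e^{u_D(s,\cdot)}P^\Lambda_{t-s}f\,d\lambda^D$ is constant in $s$ for smooth $f$. The spins outside $D$ do not move. Hence, for $\mu\in\mathcal G(\Phi)$, the conditional density of $\mu P^\Lambda_t$ in $D$ is proportional to $e^{u_D(t,\cdot)}$.

Enlarging $D$ adds to $u_D$ a function of the spins outside $D$. The functions

$$g_i^\Lambda(t,x)=\nabla_iu_D(t,x),\qquad h_i^\Lambda(t,x)=u_D(t,x)-u_D(t,x^{i,o})$$

on $\Omega$ therefore do not depend on the choice of $D\supset\Lambda^+\cup\{i\}$. By (4), $u_D$ is jointly continuous in all spins, including those outside $D$. Its second derivatives in $x_i$ are bounded, so $g_i^\Lambda$ is continuous too. From (6) and (20),

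$$|g_i^\Lambda|\le\bar N,\qquad|g_i^\Lambda(t,x)-g_i^\Lambda(t,x')|\le\bar N\sum_je^{-\rho(i-j)}|x_j-x_j'|. \tag{21}$$

When $x$ and $x'$ differ at finitely many sites, this follows by taking $D$ to contain these sites. The general case follows by continuity. Integrating along a path in $S$ shows that $h_i^\Lambda$ satisfies (21) with $C\bar N$ in place of $\bar N$.

*Step 2: The limit.* Fix $t\le t_0$ and omit it from the notation. By the Arzelà–Ascoli theorem, every sequence of boxes increasing to $\mathbb Z^d$ has a subsequence along which each $g_i^\Lambda$ and each $h_i^\Lambda$ converges uniformly. Let $h_i$ be the limit of $h_i^\Lambda$.

The measure $\mu P_t^\Lambda$ is invariant under resampling spin $i$ from the law proportional to $\exp(h_i^\Lambda(x^{i,s}))\lambda(ds)$. Moreover, $\mu P_t^\Lambda\to\mu P_t$ weakly. Testing against continuous functions shows that $\mu P_t$ has the single-site conditional laws

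$$\gamma_i(ds\,|\,x)\propto\exp\big(h_i(x^{i,s})\big)\lambda(ds). \tag{22}$$

*Step 3: The interaction.* We use a telescoping construction of the kind introduced by Kozlov [19] and Sullivan [20]. Order $\mathbb Z^d$ lexicographically. Put $F(i,r)=\{j\succeq i:|j-i|\le r\}$ for $r\ge0$, and $F(i,-1)=\emptyset$. Let $\pi_Fx$ equal $x$ on $F$ and $o$ elsewhere. Define

$$\Psi^t_{F(i,r)}(x)=h_i(\pi_{F(i,r-1)}x)-h_i(\pi_{F(i,r)}x),\qquad r\ge0,$$

and let all other terms vanish. The bounds on $h_i$ give

$$\|\Psi^t_{F(i,r)}\|_\infty\le C\bar N\sum_{|j|=r}e^{-\rho(j)}.$$

A given site belongs to at most $(2r+1)^d$ of the sets $F(i,r)$. This proves (9), and absolute summability follows from (2).

Suppose that $x$ equals $o$ outside a finite set. Then

$$-\sum_F\Psi_F^t(x)=\sum_ih_i(\pi_{\{j\succeq i\}}x),$$

and only the sites with $x_i\ne o$ contribute. If $h_i$ is replaced by $h_i^\Lambda$, the right-hand side telescopes to $u_D(x)-u_D(\pi_\emptyset x)$ for large $D$. Apply this to $x$ and to $x^{j,o}$, subtract, and pass to the limit:

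$$h_j(x)=-\sum_{F\ni j}\big(\Psi^t_F(x)-\Psi^t_F(x^{j,o})\big).$$

Both sides are continuous, so the identity holds on all of $\Omega$. Together with (22), it proves that $\mu P_t\in\mathcal G(\Psi^t)$.

In particular, $\mu P_t$ has full support, so the continuous version (22) of its conditional laws is unique. Consequently, $h_i$ does not depend on the subsequence. Thus $h_i^\Lambda$ and the tangential part of $g_i^\Lambda$ converge uniformly along every exhausting sequence of boxes. Applying this to translated boxes proves the assertion about translation invariance. $\square$

7.4. *Proof of Theorem* 2. *Step 1: Injectivity.* Put $\theta^\Lambda_\alpha=A_\alpha u_D$, and for $f$ smooth and depending only on the spins in $D$, define

$$K_t^\Lambda f(y)=e^{-u_D(t,y)}E_y\Big[f(Y_t)\exp\Big(-H_D(Y_t)+\int_0^tc(Y_s)\,ds\Big)\Big].$$

The duality used in Section 7.3, applied to the initial function $fe^{-H_D}$, gives (10) with $P_t^\Lambda$ and $K_t^\Lambda$ in place of $P_t$ and $K_t$.

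By (5) and Itô's formula, the normalized weight in this expectation is the stochastic exponential of $\sum_\alpha\int_0^t\theta_\alpha^\Lambda(t-s,Y_s)\,dW^\alpha_s$. Girsanov's theorem, applied to the driving Brownian motions, identifies $K_t^\Lambda$ as the kernel of $Y$ with the additional drift $\sum_\alpha\theta^\Lambda_\alpha(t-s,\cdot)A_\alpha$.

These drifts satisfy the hypotheses of Lemma 1, by (21) and the convergence of the tangential gradients. Hence $K_t^\Lambda f$ converges uniformly to $K_tf$ for a Feller kernel $K_t$, and (10) follows. In particular, $\mu=\mu P_tK_t$, which proves injectivity.

*Step 2: Imposing a boundary condition at time $t$.* Fix a box $\Gamma\subset\Lambda$, take $D=\Lambda^+$, and fix $y\in\Omega$. Start the dynamics $P^\Lambda$ from the law $\mu_D^y$ with density proportional to $e^{-H_D}$ in $D$ and spins $y$ outside $D$. Define

$$w_0(x)=u_D(t,x_\Gamma y_{\Gamma^c})-u_D(t,x_Dy_{D^c}),$$

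and reweight the law of the path by $e^{w_0(X_t)}$. After normalization, the spins in $\Gamma$ at time $t$ have density proportional to

$$\exp u_D(t,x_\Gamma y_{\Gamma^c}). \tag{23}$$

Let $w(s,\cdot)=\ln P^\Lambda_se^{w_0}$. By Girsanov's theorem, the reweighted process has the additional drift $\sum_\alpha(A_\alpha w)(t-s,\cdot)A_\alpha$. Its initial law is proportional to $e^{w(t,\cdot)}\mu_D^y$.

Restricting a vector to $\Gamma$ does not increase any norm $|\cdot|_\varphi$, so $N(w_0)\le2\bar N$. The function $w$ is of the form (4) with $B_a=A_{a,0}$ and $c=0$. After decreasing $c_0$, Proposition 1 gives $N(w(s,\cdot))\le C\bar N$ for $s\le t_0$. By (21),

$$\sup_{S^D}|\nabla_jw_0|\le C\bar N\varepsilon_j,\qquad\varepsilon_j=\sum_{k\notin\Gamma}e^{-\rho(j-k)}.$$

For $j\notin\Gamma$, this bound holds because $\varepsilon_j\ge1$. Estimate (8) now yields

$$\sup_{s\le t}\,\sup_{S^D}|\nabla_iw(s,\cdot)|^2\le C\bar N^2\sum_je^{-2\rho(i-j)}\varepsilon_j^2. \tag{24}$$

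For each $i$, the right-hand side tends to zero as $\Gamma\uparrow\mathbb Z^d$. It does not depend on $\Lambda$ or $y$.

*Step 3: Surjectivity.* Let $\nu\in\mathcal G(\Psi^t)$ and $\Gamma_n\uparrow\mathbb Z^d$. For fixed $\Gamma$, as $\Lambda$ increases, the law (23) converges uniformly in $y$ to the conditional law in $\Gamma$ prescribed by $\Psi^t$. Choose increasing boxes $\Lambda_n\supset\Gamma_n$ for which the total variation error is at most $1/n$.

Average the normalized reweighted path laws over $y\sim\nu$, and denote the resulting laws at times $0$ and $t$ by $\mu_n$ and $\nu_n$. Since $\nu\in\mathcal G(\Psi^t)$, we have $\nu_n\to\nu$. Pass to a subsequence along which $\mu_n\to\mu$.

By (24), the conditional law of spin $i$ under $e^{w(t,\cdot)}\mu_D^y$ approaches the one prescribed by $\Phi$, uniformly in $y$ and in the other spins. Therefore $\mu\in\mathcal G(\Phi)$. Also by (24), each coefficient $A_\alpha w$ of the additional drift tends to zero uniformly. Lemma 1 applies along every sequence of boundary conditions $y_n$, so the transition kernels of the reweighted processes converge to $P_t$ uniformly in $y$. It follows that $\nu=\mu P_t$.

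Finally, the two maps are affine, and they are weakly continuous because $P_t$ and $K_t$ are Feller. $\square$

7.5. *Proof of Theorem* 3. Define $U_k^\Lambda$ by (11), using the fields in $\Lambda$ and $U_0^\Lambda=-H_D$. Put $\tilde u=\sum_{k\le K}t^kU_k^\Lambda/k!$ and

$$r=\partial_t\tilde u-\mathcal L\tilde u-\frac12\sum_\alpha(A_\alpha\tilde u)^2-c.$$

By (11), $r$ is a polynomial in $t$ divisible by $t^K$. Its coefficients, like those of $\tilde u$, are sums of uniformly smooth functions of bounded range, with a bounded number of terms involving each site. Hence $N(\tilde u)\le C_K$ and $G(r(t,\cdot))\le C_Kt^K$, uniformly in the volume.

The difference $z=u_D-\tilde u$ vanishes at $t=0$ and solves

$$\partial_tz=\mathcal Lz+\sum_\alpha\bar\theta_\alpha A_\alpha z-r,\qquad\bar\theta_\alpha=\tfrac12A_\alpha(u_D+\tilde u).$$

Therefore $z(t,x)=-E\int_0^tr(t-s,\bar Z_s)\,ds$, where $\bar Z$ is the process $Z$ of Section 7.1 with $\bar\theta$ in place of $\theta$.

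The derivative $\bar V$ of $\bar Z$ with respect to its starting point solves the corresponding equation (15), with the additional drift $\sum_\alpha(\nabla\bar\theta_\alpha\cdot\bar V)\sigma_\alpha$. By the argument for (14), applied to $(u_D+\tilde u)/2$, this drift has weighted norm at most $C_K|\bar V|_\varphi$. Thus $E|\bar V_s|_\varphi^2\le C_K|v|_\varphi^2$. As in the proof of (18), we obtain $G(z(t,\cdot))\le C_Kt^{K+1}$.

Integrate this bound from $o$ to $x_i$ and let $\Lambda\uparrow\mathbb Z^d$. The single-site differences of $U_k^\Lambda$ equal those of $U_k$ once $\Lambda$ is large, which proves the theorem. $\square$

7.6. *Proof of Proposition* 2. We exhibit a phase transition in variables hidden from the observed configuration, following the general method of van Enter, Fernández and Sokal [4].

Let $q_P$ be the centered Gaussian density of variance $t$, wrapped with period $P$. Let $\Delta=[-n-1,n+1]^2$, with $n\ge2$. Let $f$ be the joint density of the $x_i$ with $i\in\Delta$ and the $y_e$ with both ends of $e$ in $\Delta$. This density is continuous and positive.

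Represent $x_i$ in $[0,2\pi)$. Then $W_t^i=x_i-2\pi k_i$ modulo $4\pi$, with $k_i\in\{0,1\}$, and

$$f=\sum_{k\in\{0,1\}^\Delta}\prod_iq_{4\pi}(x_i-2\pi k_i)\prod_{e=(i,j)}q_{2\pi}\Big(y_e-\frac{x_i-x_j}2+\pi(k_i-k_j)\Big).$$

Consider configurations with $y_e=(x_i-x_j)/2$, and put $s_i=(-1)^{k_i}$. Up to a product of positive functions of the individual $x_i$, $f$ equals the Ising partition function

$$\sum_s\exp\Big(J\sum_{(i,j)}s_is_j+\sum_i\eta(x_i)s_i\Big),$$

where

$$J=\frac12\ln\frac{q_{2\pi}(0)}{q_{2\pi}(\pi)},\qquad\eta(x)=\frac12\ln\frac{q_{4\pi}(x)}{q_{4\pi}(x-2\pi)}.$$

We have $\eta(\pi)=0$ and $\eta_*\equiv\eta(\pi/4)=-\eta(7\pi/4)$. As $t\to0$, $tJ\to\pi^2/4$ and $t\eta_*\to3\pi^2/4$. For small $t$, therefore, $J$ is large and $\eta_*\ge2J$.

Define $\xi_+$ by setting $x_i=\pi$ on $[-n,n]^2$ and $x_i=\pi/4$ on the rest of $\Delta$. Define $\xi_-$ in the same way with $7\pi/4$. In both cases set $y_e=(x_i-x_j)/2$.

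The field of $\xi_+$ dominates the field induced on $\Delta$ by plus boundary conditions. Ising magnetization is increasing in the fields. By the Peierls argument, for large $J$ the magnetization at the origin under plus boundary conditions is at least some $m_*>0$, independently of the box (see Friedli and Velenik [8, Chapter 3] for both facts). Thus the Ising expectations for $\xi_\pm$ satisfy

$$\langle s_0\rangle_+=-\langle s_0\rangle_-\ge m_*.$$

Let $\xi_\pm'$ be obtained by changing $x_0$ to $\pi/4$ and adjusting the four adjacent $y_e$. Only the spins in $\Gamma=\{(0,0),(-1,0),(0,-1)\}$ change. For a constant $\kappa>0$ independent of $n$ and of the sign,

$$\frac{f(\xi_\pm')}{f(\xi_\pm)}=\kappa\big(\cosh\eta_*+\langle s_0\rangle_\pm\sinh\eta_*\big). \tag{25}$$

The logarithms of these two ratios differ by an amount bounded away from zero as $n\to\infty$.

Suppose now that the law is Gibbs for an absolutely summable $\Psi$. If $\xi$ and $\xi'$ differ only on $\Gamma$, then $f(\xi')/f(\xi)$ is a weighted average of $\exp(H^\Psi_\Gamma(\xi,\cdot)-H^\Psi_\Gamma(\xi',\cdot))$ over the unobserved variables. Its logarithm therefore varies by at most

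$$4\sum_{F\cap\Gamma\ne\emptyset,\ F\not\subset[-n+1,n-1]^2}\|\Psi_F\|_\infty$$

when the spins outside $[-n+1,n-1]^2$ are changed. This bound holds almost everywhere, and hence everywhere by continuity of $f$. It tends to zero as $n\to\infty$. Since $\xi_+$ and $\xi_-$ agree on $[-n+1,n-1]^2$, this contradicts (25). $\square$

**8. Conclusions.** For smooth local diffusions of compact spins, short-time conservation of the Gibbs property requires no condition on the structure of the noise. On a time interval of order $1/(1+\|\Phi\|)$, an effective interaction exists and its Gibbs measures are exactly the evolved ones. For smooth initial interactions of finite range, it can be computed to any order in time with a uniform error bound.

The method uses two derivatives of the initial interaction. For independent noise, Lipschitz interactions are allowed in [13] and [17], and [17] also covers unbounded spins and drifts with memory. Those cases are not contained in the present results, and I do not know whether they extend to general interacting noise.
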